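# Sparse Constant-Depth Threshold Circuits for Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the number of wires that a depth-$d$ threshold circuit needs to find the median, or any other order statistic, of $n$ binary integers. For keys of logarithmic length, sorting or radix search gives $n^{1+O(1/d)}$ wires, while the lower bound inherited from parity is $n^{1+\exp(-O(d))}$. We show that the lower bound has the right form. There is an absolute constant $\gamma<1$ such that selection among $n$ keys of $w$ bits has explicit depth-$d$ threshold circuits with $\widetilde O(w\,n^{1+O(\gamma^d)})$ wires. For keys of logarithmic length, the wire complexity of selection is therefore $n^{1+\exp(-\Theta(d))}$, and the least depth at which $\widetilde O(n)$ wires suffice is $\Theta(\log\log n)$.

We also show that approximate selection needs only $\widetilde O(wn)$ wires at a fixed depth. Deterministic comparison algorithms have no analogous guarantee.

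## 1 Introduction

A network of artificial neurons can combine any number of signals in one step, but it needs a connection for each of them. Connections are thus a natural resource to count, and one would like to know which tasks a shallow network can perform with barely more connections than inputs. We consider this question for one of the oldest problems in algorithm design: finding the $r$th smallest of $n$ numbers.

A *threshold gate* receives bits $y_1,\dots,y_m$ and reports whether $\sum_i c_iy_i\ge\theta$, for fixed integers $c_i$ and $\theta$. A *threshold circuit* is an acyclic network of these gates. Its *depth* is the largest number of gates on a path, and its number of *wires* is the sum of the fan-ins. Polynomially many wires at constant depth define the class $TC^0$, which contains sorting and integer arithmetic [8].

The standard example for wire complexity within $TC^0$ is parity. Beame, Brisson and Ladner [4] and Paturi and Saks [17] compute it in depth $d$ with $n^{1+\exp(-\Omega(d))}$ wires. Impagliazzo, Paturi and Saks [13] proved that $n^{1+\exp(-O(d))}$ wires are necessary, and Zhou and Li [22] recently improved the base of that exponential. Chen and Tell [9] showed that a modest strengthening of such lower bounds, for suitable problems, would separate $TC^0$ from $NC^1$. This makes it worthwhile to understand what can be computed with so few wires.

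Parity is well suited to sparse circuits because a block of inputs can be replaced by a single bit. No such summary exists for the median, since any member of a block may turn out to be the answer. The best constructions we know of for selection lose a factor $n^{\Theta(1/d)}$. One is to sort with a depth-$O(d)$ network whose components each sort $n^{1/d}$ keys [10].

For keys of $O(\log n)$ bits there is a simpler circuit. Divide the range of possible values into $n^{1/d}$ intervals and compare every key with every endpoint. One threshold gate per endpoint tells whether at least $r$ keys lie below it, which identifies the interval containing the answer. After $O(d)$ repetitions a single value remains. This circuit has $\widetilde O(n^{1+1/d})$ wires.

We ask whether $1/d$ or $\exp(-\Theta(d))$ is the correct excess in the exponent, and we show that it is the latter.

### Results and contributions

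Our main result is a circuit of depth $O(t)$ with $\widetilde O(w\,n^{1+2^{-t}})$ wires that selects among $n$ keys of $w$ bits, for every positive integer $t$. The rank $r$ is part of the input. Our contributions are:

- We determine the wire complexity of selection in depth $d$ to be $n^{1+\exp(-\Theta(d))}$ for keys of logarithmic length (Theorems 4.6 and 4.7). The same holds for marking the $k$ largest keys.
- We show that depth $\Theta(\log\log n)$ is necessary and sufficient for $\widetilde O(n)$ wires (Corollary 4.8).
- We find a key whose rank is within $\delta n$ of $r$ using $\widetilde O(wn/\delta^{O(1)})$ wires, at a depth that is an absolute constant (Theorem 4.3).

We do not determine the constant hidden in $\exp(-\Theta(d))$, which is unknown even for parity. The constants in our construction are large, and we have not optimized them.

## 2 Preliminaries and problem statement

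### 2.1 Parallel selection algorithms

Selection takes linear time sequentially [6]. In Valiant's parallel model [21], an algorithm performs rounds of comparisons and all other computation is free. Pippenger [18] showed that $k$ rounds and $\widetilde O(n^{1+1/(2^k-1)})$ comparisons suffice. Ajtai, Komlós, Steiger and Szemerédi [1] obtained $O(\log\log n)$ rounds of $n$ comparisons each.

These algorithms compare keys along the edges of an expander and discard those that cannot be the answer. With fewer candidates left, the next round can spend more comparisons on each, so progress accelerates. We follow the same outline.

### 2.2 Technical challenges

A circuit must pay for three things that the comparison model provides free.

The first is inference. A key can estimate its rank from a sample, but some estimates will be wrong, and an exact algorithm cannot discard a key in error. Global pivots solve this problem. However, extracting a pivot by a tournament would already use depth proportional to our entire allowance.

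The second is counting. We must know how many discarded keys lie below the answer, and exact counting is at least as hard as parity.

The third, and most serious, is movement. Wires are laid down before the input is seen, so having few candidates saves nothing until they have been moved into a small array. Circuits for this task are known at logarithmic or polylogarithmic depth [3, 19], but we can afford only constant depth per round.

### 2.3 Problem statement

The input consists of $n\ge2$ nonnegative integers of $w$ bits each, called *keys*, and a rank $r\in\{1,\dots,n\}$ in binary. The output is the $r$th smallest key. Logarithms have base 2, and $\widetilde O$ hides a fixed power of $\log(nw)$.

We turn each key into a *record* by prefixing a 0 and appending its index. Records are distinct integers of $W=w+\lceil\log n\rceil+1$ bits. We write $x^*$ for the $r$th smallest record.

An *array* is a sequence of *slots* of $W$ bits each. A slot either holds a record or is *empty*, in which case all its bits are 1. Thus the leading bit shows whether a slot is empty, and sorting moves all records to the front. A control bit can empty a slot using $O(W)$ wires. The *density* of an array is the fraction of its slots that hold records. No record will occur twice in an array unless we say so.

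## 3 Basic $TC^0$ circuits

A single gate with $2W$ wires compares two slots. We need three further standard tools. The first follows from Leighton's columnsort [14].

**Lemma 3.1.** *Fix $0<\eta\le1$. Any $M$ integers of $W$ bits, not necessarily distinct, can be sorted with $\widetilde O(wM^{1+\eta})$ wires, in a depth that depends only on $\eta$.*

*Proof.* See the appendix.

The second tool is the depth-2 adder of Parekh, Phillips, James and Aimone [16, Lemma 3.2], which builds on Siu, Roychowdhury and Kailath [20]. It adds $q$ nonnegative integers of $B$ bits using $O(qB)$ gates. Each gate has fan-in $O(qB)$, which gives the following.

**Lemma 3.2.** *The sum of $q$ nonnegative integers of $O(\log n)$ bits can be computed in depth 2 with $\widetilde O(q^2)$ wires.*

The third tool is a family of expanders. Throughout the paper we set
$$a=24,\qquad A=3a .$$

**Lemma 3.3.** *Let $V\ge1$ and $\Lambda\ge2$ be powers of two. There is an explicit $\Lambda^a$-regular bipartite multigraph with $V$ vertices on each side and the following properties.*

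1. *Let $S$ contain an $\alpha$ fraction of the right vertices, and let $\delta>0$. At most $V/(4\Lambda^2\delta^2)$ left vertices send into $S$ a fraction of their edges that differs from $\alpha$ by $\delta$ or more.*
2. *If $S$ and $S'$ lie on opposite sides and each has at most $\alpha V$ vertices, then at most an $\alpha(\alpha+1/\Lambda)$ fraction of all edges join $S$ to $S'$.*

*Proof.* The Margulis–Gabber–Galil graphs are 8-regular and exist on every square number of vertices. Their nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8$ [12, Section 8]. If $V$ is a square, we double every edge. Otherwise we take the tensor product of the graph on $V/2$ vertices with the $2\times2$ all-ones matrix. In both cases we get a 16-regular graph on $V$ vertices with the same eigenvalue bound.

Since $(5\sqrt2/8)^6<1/2$, the $(6\log\Lambda)$th power of this graph has degree $\Lambda^{24}$ and eigenvalue bound $1/\Lambda$. We use its bipartite double cover. The normalized adjacency matrix $P$ of the power satisfies
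$$\|P\mathbf 1_S-\alpha\mathbf 1\|_2^2\le \Lambda^{-2}\alpha(1-\alpha)V\le V/(4\Lambda^2),$$
which gives (1). Property (2) is the expander mixing lemma. ∎

## 4 Sparse $TC^0$ circuits for approximate and exact selection

### 4.1 Overview

Our circuit contains a sequence of shrinking arrays, called *pools*. The first pool holds the input. In each pool we discard most records as provably too small or too large, and we send the survivors to later pools. The last pool is small enough to sort.

Section 4.3 shows how to discard records in constant depth, which already solves approximate selection. Section 4.4 gives the circuits that move records. Section 4.5 combines the two, and Section 4.6 proves the lower bound.

### 4.2 Approach

Suppose that we have about $n^{1+2^{-t}}$ wires. If a pool is small enough that we can spend $K$ wires per slot, we will be able to discard all but a $K^{-\Omega(1)}$ fraction of it. The next pool can then spend $K^{1+\Omega(1)}$ wires per slot, so $O(t)$ pools are enough.

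The direct implementation moves every survivor into the next pool before continuing. Our circuits for moving records would use depth $O(t)$ at each pool, for a total of $O(t^2)$. This yields only $n^{1+\exp(-\Omega(\sqrt d))}$ wires in depth $d$.

We therefore allow records to arrive late. Most survivors of pool $i$ reach pool $i+1$ after constant depth. A much smaller number take longer and enter pool $i+2$, fewer still enter pool $i+3$, and so on. Each pool is processed without the records that are still on their way. There are few enough of these that we can allow for them when deciding what to discard.

We postpone counting in a similar way. The number of records discarded as too small is kept as an unevaluated sum, with one summand for each slot of the current pool.

### 4.3 Approximate selection

We first find pivots. The key observation is that if most numbers in a list lie in an unknown interval, then their bitwise majority begins with the common prefix of the interval's endpoints. Guessing the length of that prefix then produces a point of the interval. Common prefixes are used in a related way in private algorithms for the interior point problem [5, 7].

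**Lemma 4.1.** *Let $K\le M$ be powers of two. Given an array of $M$ slots, let $v_1\le\dots\le v_M$ be their contents, and put*
$$I_j=[\,v_{(j-1)M/K+1},\ v_{jM/K}\,]\qquad(1\le j\le K).$$
*A circuit of constant depth with $\widetilde O(wMK^{2a})$ wires determines $K(W+1)$ integers, called pivots, such that every $I_j$ contains a pivot. It outputs the truth value of $y\le p$ for every slot $y$ and pivot $p$.*

*Proof.* Apply Lemma 3.3 with $V=M$ and $\Lambda=4K$, and identify the right vertices with the slots. The degree $D=(4K)^a$ is divisible by $2K$. For each left vertex $u$, sort the contents of its $D$ neighbors, counted with multiplicity. By Lemma 3.1 this takes constant depth and $\widetilde O(wMD^2)$ wires in total. Let $e_{u,j}$ be the entry in position $(j-\frac12)D/K$.

Fix $j$, and fix a sorted order of the slots. If $e_{u,j}$ lies below $I_j$, then at least a $(j-\frac12)/K$ fraction of the edges at $u$ lead to the first $(j-1)M/K$ slots. If it lies above $I_j$, then less than a $(j-\frac12)/K$ fraction lead to the first $jM/K$ slots. By Lemma 3.3(1) with $\delta=1/(2K)$, each event occurs for at most $M/16$ vertices. Hence $e_{u,j}\in I_j$ for at least $7M/8$ vertices $u$.

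Using $W$ gates of fan-in $M$, compute the bitwise majority $z_1\cdots z_W$ of the numbers $e_{u,j}$, most significant bit first. The pivots for this $j$ are the $W$-bit numbers
$$p_\ell=z_1\cdots z_\ell\,0\,1\cdots1\quad(0\le\ell<W),\qquad p_W=z_1\cdots z_W .$$
Let $\ell$ be the length of the longest common prefix of the endpoints of $I_j$. Every integer in $I_j$ has this prefix, so the prefix equals $z_1\cdots z_\ell$. If $\ell=W$, then $I_j=\{p_W\}$. Otherwise the next bit is 0 in the left endpoint and 1 in the right endpoint, so $p_\ell\in I_j$.

It remains to compare a slot $y$ with all $W+1$ pivots. For every dyadic interval $J$ of bit positions, use two gates to compute the sign $s_J\in\{-1,0,1\}$ of $y_J-z_J$, where the subscript denotes the substring read as an integer. This costs $O(W\log W)$ wires. The first $\ell$ positions split into dyadic intervals $J_1,\dots,J_g$, listed from left to right, with $g=O(\log W)$. Then $y\le p_\ell$ exactly when
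$$\sum_{i=1}^g2^{g-i+1}s_{J_i}+y_{\ell+1}\le0,$$
where $y_{W+1}=0$. This is one gate of fan-in $O(\log W)$. All the comparisons together use $\widetilde O(wMK)$ wires. ∎

Next we use the pivots to discard records, allowing for some records that the circuit cannot see.

**Lemma 4.2.** *Let $8\le\tau\le M$ be powers of two. Suppose that the input records are partitioned into four sets:*

- *$L$ records that are smaller than $x^*$;*
- *some records that are larger than $x^*$;*
- *the records in a given array of $M$ slots;*
- *at most $\tau/2$ other records.*

*Suppose that $L$ is given as a sum of $M$ nonnegative integers of $O(\log n)$ bits. A circuit of constant depth with $\widetilde O(wM(M/\tau)^{2a})$ wires marks all but at most $\tau$ records of the array as low or high. Every record marked low is smaller than $x^*$, and every record marked high is larger. The unmarked records are exactly the records of the array in some interval containing $x^*$.*

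*Proof.* Apply Lemma 4.1 with $K=8M/\tau$. Let $p<p'$ be consecutive pivot values, where we also allow $p=-\infty$ and $p'=\infty$. The open interval $(p,p')$ contains no whole $I_j$, so it contains the contents of at most $2M/K-2$ slots. Records are distinct, and therefore
$$\text{at most }\tau/4\text{ records of the array lie in }(p,p']. \tag{1}$$

Let $c(p)$ be the number of records in the array that are at most $p$. Call a pivot $p$ *small* if $L+c(p)+\tau/2<r$, and *large* if $L+c(p)\ge r$. After masking the comparisons for empty slots, each test is one threshold gate with $O(M\log n)$ wires.

If $p\ge x^*$, then counting the $r$ records that are at most $x^*$ gives $r\le L+c(p)+\tau/2$. So every small pivot is less than $x^*$. If $p<x^*$, then $L+c(p)\le r-1$. So every large pivot is at least $x^*$.

Mark a record low if it is at most some small pivot, and high if it exceeds some large pivot. These marks are correct. The tests and marks use $\widetilde O(wMK)$ wires.

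Let $p^-$ be the greatest small pivot and $p^+$ the least large pivot, taking $-\infty$ or $\infty$ if there is none. The unmarked records are those in $(p^-,p^+]$, an interval containing $x^*$. If no pivot lies strictly between $p^-$ and $p^+$, then (1) finishes the proof.

Otherwise let $p_1$ and $p_2$ be the least and greatest such pivots. Neither is small or large, so $c(p_1)$ and $c(p_2)$ both lie in $[r-L-\tau/2,\ r-L)$. The intervals $(p^-,p_1]$, $(p_1,p_2]$ and $(p_2,p^+]$ then contain at most $\tau/4$, $\tau/2$ and $\tau/4$ records of the array, respectively. ∎

**Theorem 4.3.** *Let $0<\delta<1$. A threshold circuit with $\widetilde O(wn/\delta^{2a})$ wires outputs an input record whose rank differs from $r$ by at most $\delta n$. Its depth is an absolute constant.*

*Proof.* If $\delta n<8$, we sort. Otherwise, pad the input with empty slots so that its length is a power of two $M<2n$, and let $\tau$ be the largest power of two not exceeding $\delta n$. Apply Lemma 4.2 with every record in the array. At most $\tau$ records remain unmarked. Their ranks are consecutive and include $r$, so any of them will do.

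We output the one in the earliest slot. To find it, compute for each dyadic interval of slots whether it contains an unmarked record. Each slot then consults $O(\log n)$ of these bits to learn whether an earlier unmarked record exists. ∎

By contrast, a deterministic algorithm making $n$ comparisons per round needs $\Omega(\log\log n)$ rounds even to find a key in the upper half [2]. Theorem 4.3 escapes this bound because Lemma 4.1 uses the bits of the keys.

### 4.4 Moving records

We begin with an array whose density is polynomially small in its own length. The number of wires per slot depends mainly on a parameter $q$, which may be far smaller than that length.

**Lemma 4.4.** *Let $q\ge2$ be a power of two, let $j\ge0$, and put $Q=q^{2^j}$. Suppose that an array of $Q^A$ slots holds at most $Q^{A-1}$ records. Its records can be moved into an array of $Q^{A-1}$ slots in depth $O(j+1)$ using $\widetilde O(w\,2^jq^AQ^A)$ wires.*

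*Proof.* For $j=0$, sort using Lemma 3.1 with $\eta=1$.For $j\ge1$, put $P=\sqrt Q$ and arrange the slots in a $P^A\times P^A$ square. Call a row *heavy* if it holds more than $P^{A-1}$ records. One gate per row decides this. There are at most $Q^{A-1}/P^{A-1}=P^{A-1}$ heavy rows.

Make two copies of the square. In the first, empty the heavy rows, and in the second, empty all other rows. Every record is in exactly one copy. Each row of the first copy and each column of the second holds at most $P^{A-1}$ records. Apply the circuit for $j-1$ to all these rows and columns in parallel.

The outputs have $2P^{2A-1}=2Q^{A-1/2}$ slots in total. Sort them using Lemma 3.1 with $\eta=1/(2A)$, and keep the first $Q^{A-1}$ slots. Since $(A-\frac12)(1+\frac1{2A})<A$, the sort costs $\widetilde O(wQ^A)$ wires.

Each level of recursion adds constant depth. The number $f_j$ of wires per input slot satisfies $f_0=\widetilde O(wq^A)$ and $f_j\le2f_{j-1}+\widetilde O(w)$, which gives the bound. ∎

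A long sparse array may have dense blocks, so we cannot simply apply Lemma 4.4 block by block. Instead we place the slots on the edges of an expander, as in the construction of expander codes (see [12]). Repeatedly removing the items that see little congestion is also the basis of Pippenger's self-routing networks [19].

**Lemma 4.5.** *Let $Q\ge2$ and $M\ge Q^A$ be powers of two. Suppose that an array of $M$ slots has density $\sigma\le Q^{-4}$. A circuit of constant depth with $\widetilde O(wM)$ wires removes records from the array so that its density becomes at most $\sigma/Q$. The removed records are placed in $2M/Q^A$ blocks of $Q^A$ slots each, with at most $Q^{A-1}$ records in each block.*

*Proof.* Apply Lemma 3.3 with $V=M/Q^A$ and $\Lambda=Q^3$. The graph has degree $Q^A$ and has $M$ edges, which we identify with the slots. Each vertex has a block, with one slot for each incident edge.

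Call a vertex *heavy* if more than $Q^{A-1}$ of its edges hold records. If the left endpoint of a record is not heavy, move the record to that endpoint's block. Failing that, if its right endpoint is not heavy, move it to that endpoint's block. Otherwise leave it in place. This has the stated cost, and no block receives too many records.

On each side, at most $\sigma M/Q^{A-1}=\sigma QV$ vertices are heavy. By Lemma 3.3(2), the remaining density is at most
$$\sigma Q(\sigma Q+Q^{-3})\le2\sigma Q^{-2}\le\sigma/Q. \qquad ∎$$

We call one application of Lemma 4.5 a *peeling step*. Applying Lemma 4.4 to its blocks puts the removed records into $2M/Q$ slots. The next peeling step does not need to wait for this to finish.

### 4.5 Exact selection

We now prove our main theorem.

**Theorem 4.6.** *There is an absolute constant $C_0$ with the following property. For all $n\ge2$, $w\ge1$ and $t\ge1$, selection among $n$ keys of $w$ bits has a threshold circuit of depth at most $C_0t$ with $\widetilde O(w\,n^{1+2^{-t}})$ wires. The hidden factors do not depend on $t$.*

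*Proof.* **Parameters.** Let $N<2n$ be the least power of two that is at least $n$. Set
$$R=16a,\qquad C=8AR,\qquad b=2^{\lfloor(\log N)/(C2^t)\rfloor},\qquad \kappa_s=b^{2^s}\quad(s\ge0).$$
We assume that $b\ge8C$ and construct a circuit of depth $O(t)$ with $\widetilde O(wNb^R)$ wires. This suffices because $b^R\le N^{2^{-t}}$.

If $b<8C$, we replace $t$ by the largest positive integer for which $b\ge8C$. Then $b=O(1)$, and the circuit has $\widetilde O(wn)$ wires. If there is no such integer, then $n$ is bounded and we sort. In particular, we may assume that $t=O(\log\log N)$ and
$$N^{1/(2C)}\le\kappa_t\le N^{1/C}. \tag{2}$$

There are pools numbered $0,\dots,T$, where $T=Rt$. Pool $i$ has $M_i$ slots, where
$$M_0=N,\qquad M_{i+1}=M_i/q_i,\qquad q_i=\kappa_{\lfloor i/R\rfloor}.$$
Since $\kappa_0\cdots\kappa_{s-1}=\kappa_s/b$, we have
$$M_i\,q_i^R\le Nb^R\qquad\text{and}\qquad N/M_T\le\kappa_t^R\le N^{1/(8A)}. \tag{3}$$
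For $i<T$, put $\tau_i=M_i/q_i^8$. By (2) and (3), this is a power of two that is at least 8.

For $0\le i<m\le T$, let $Q_{i,m}$ be the least $\kappa_s$ that is at least $(M_i/M_m)^2$. These numbers have the following properties.

**(a)** $Q_{i,i+1}=q_i^2$.

**(b)** $Q_{i,m}^A\le M_i$. Indeed, minimality gives $Q_{i,m}<(M_i/M_m)^4$, so (3) gives $Q_{i,m}^A\le\sqrt N\le M_i$.

**(c)** $Q_{i,m+1}\le Q_{i,m}^4$ for $m<T$. Indeed, $q_m\le q_{m-1}^2\le(M_i/M_m)^2$, so $(M_i/M_{m+1})^2\le Q_{i,m}^3$. The number $Q_{i,m}^4$ is larger than this and is one of the $\kappa_s$.

**(d)** $Q_{i,m}=q_i^{2^j}$, where $j\le m-i+1$ and $2^j\le\log N$. The first bound holds because $q_{l+1}\le q_l^2$ implies $M_i/M_m\le q_i^{2^{m-i}}$. The second follows from (b).

**The circuit.** Each pool $i$ has a *tally*, which is a list of $M_i$ nonnegative integers. Their sum will be the number of records marked low in earlier pools, so each has $O(\log n)$ bits. Pool 0 holds the input, padded with empty slots, and its tally is zero. For each $i<T$ the circuit does the following.

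1. Apply Lemma 4.2 to pool $i$ and its tally, with $\tau=\tau_i$. Discard the marked records.
2. Split the slots into groups of $q_i$. In each group, add the tally entries and the indicators of the low marks. The $M_{i+1}$ sums form the tally of pool $i+1$.
3. For $m=i+1,\dots,T$ in turn, perform *round* $(i,m)$. This consists of $2C$ peeling steps with parameter $Q_{i,m}$, applied to what remains in pool $i$. Apply Lemma 4.4, with $q=q_i$, to every block produced, and connect the outputs to distinct slots of pool $m$.

There is room in pool $m$, because the number of slots connected to it is
$$\sum_{i<m}\frac{4CM_i}{Q_{i,m}}\le4CM_m\sum_{i<m}\frac{M_m}{M_i}\le4CM_m\sum_{l\ge1}b^{-l}\le\frac{8C}{b}M_m\le M_m .$$
Its other slots are empty.

**Correctness.** We show by induction on $m<T$ that the hypotheses of Lemma 4.2 hold at pool $m$. They hold at pool 0, which contains every record.

Suppose that they hold at pool $i$. After step 1 its density is at most $q_i^{-8}=Q_{i,i+1}^{-4}$, by (a). We claim that
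$$\text{pool }i\text{ has density at most }Q_{i,m}^{-4}\text{ just before round }(i,m). \tag{4}$$
If (4) holds for some $m<T$, then by (b) Lemma 4.5 applies throughout that round. Since $2C\ge12$, the density afterwards is at most $Q_{i,m}^{-16}$. By (c) this is at most $Q_{i,m+1}^{-4}$, which proves the claim.

In the last round, $Q_{i,T}\ge q_{T-1}^2=\kappa_t$. By (2), the $2C$ peeling steps of this round divide the density by at least $N$, so they empty the pool. Thus every survivor of pool $i$ is sent to exactly one later pool.

Now suppose that the hypotheses hold at all pools before $m$, where $m<T$. Consider a record that is neither discarded in an earlier pool nor present in pool $m$, and let $i<m$ be the last earlier pool that it visits. The record is still in pool $i$ after round $(i,m)$. By (4), the number of such records is at most
$$\sum_{i<m}M_iQ_{i,m+1}^{-4}\le\sum_{i<m}M_i\Big(\frac{M_{m+1}}{M_i}\Big)^8=\tau_m\sum_{i<m}\Big(\frac{M_m}{M_i}\Big)^7\le\tau_m\sum_{l\ge1}b^{-7l}\le\frac{\tau_m}2 .$$
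The earlier marks are correct, and the tally of pool $m$ counts each record marked low exactly once. This completes the induction.

**The last pool.** Every record that was never discarded is in pool $T$, including $x^*$. Put $\eta=1/(4C)$. By (2),
$$M_T\le N/q_{T-1}=N/\sqrt{\kappa_t}\le N^{1-\eta}.$$
Hence Lemma 3.1 sorts pool $T$ in constant depth with $\widetilde O(wN)$ wires.

We compute the sum $L$ of its tally by applying Lemma 3.2 to groups of $\lceil N^\eta\rceil$ numbers, in at most $4C$ stages. This takes constant depth and $\widetilde O(N)$ wires. For each position $l$ of the sorted pool, we test whether $L+l=r$ and output the key in the position that passes. This is the key of $x^*$.

**Wires.** For pool $i$, step 1 uses $\widetilde O(wM_iq_i^{16a})$ wires and step 2 uses $\widetilde O(M_iq_i)$. By (d) and Lemmas 4.4 and 4.5, each round in step 3 uses $\widetilde O(wM_iq_i^A)$. Since $R=16a\ge A$, each of these quantities is $\widetilde O(wNb^R)$ by (3). There are $O(T^2)=O((\log\log N)^2)$ of them.

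**Depth.** Consider the depth added between pool $i$, with its tally, and the wires that it sends to pool $m$. Steps 1 and 2 add constant depth. The peeling steps in rounds $(i,i+1),\dots,(i,m)$ add $O(m-i)$, because none of them uses an output of Lemma 4.4. A record then passes through just one circuit from Lemma 4.4, whose depth is $O(m-i)$ by (d).

The total is at most $C_1(m-i)$ for an absolute constant $C_1$. By induction, pool $m$ and its tally are available at depth $C_1m$. The whole circuit therefore has depth $C_1Rt+O(1)$. ∎

For $d\ge C_0$, take $t=\lfloor d/C_0\rfloor$ and $\gamma=2^{-1/C_0}$. The resulting circuit has depth at most $d$ and $\widetilde O(w\,n^{1+2\gamma^d})$ wires.

### 4.6 The lower bound

We use the following consequence of the theorem of Zhou and Li [22, Theorem 1.1], which strengthens [13]. For all $d\ge2$, every depth-$d$ threshold circuit for the parity of $m$ bits has $\Omega(m^{1+2^{-d}}/\log^{15/2}m)$ wires, with constants independent of $d$.

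**Theorem 4.7.** *Let $d\ge2$ and $w\ge\log n+1$. Every depth-$d$ threshold circuit that computes the least significant bit of the median of $n$ keys of $w$ bits has $\Omega(n^{1+2^{-d}}/\log^{15/2}n)$ wires.*

*Proof.* By fixing one key if necessary, we may assume that $n=2m+1$. Fix $m+1$ keys to the values $1,\dots,m+1$. For $1\le i\le m$, set all bits of the $i$th remaining key equal to a variable $z_i$, so that this key is either $0$ or $2^w-1$. These substitutions add no wires.

If exactly $s$ of the variables are 1, then $m-s$ keys are zero and the median is $s+1$. Its last bit is the complement of the parity of $z_1,\dots,z_m$. Complementing the output gate gives a circuit for parity. ∎

**Corollary 4.8.** *Let $\log n+1\le w=O(\log n)$. For every sufficiently large fixed $d$, the least number of wires in a depth-$d$ threshold circuit for the median is $n^{1+\exp(-\Theta(d))}$. The least depth at which $\widetilde O(n)$ wires suffice is $\Theta(\log\log n)$.*

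*Proof.* The first statement combines Theorems 4.6 and 4.7. For the second, take $t=\lceil\log\log n\rceil$ in Theorem 4.6. Conversely, if $\widetilde O(n)$ wires suffice in depth $d$, then Theorem 4.7 gives $2^{-d}\log n=O(\log\log n)$. Hence $d\ge\log\log n-\log\log\log n-O(1)$. ∎

## 5 Selection application background

**Winner-take-all.** The $k$-winners-take-all operation marks the $k$ largest of $n$ activations. It is a standard model of competition among neurons. Maass [15] showed that, on real-valued inputs, threshold circuits need quadratically many gates even for $k=1$.

For activations given in binary, we can select the $k$th largest record and compare every record with it. This adds one layer and $\widetilde O(wn)$ wires to the circuit of Theorem 4.6.

The lower bound also carries over. In the proof of Theorem 4.7 with $k=m+1$, the fixed key $j$ wins exactly when $j>s$. The alternating sum of these $m+1$ output bits takes one of two values, according to the parity of $s$. One more gate therefore computes parity. So $k$-winners-take-all also has wire complexity $n^{1+\exp(-\Theta(d))}$, for the worst $k$ and keys of logarithmic length.

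**Robust aggregation.** A median is often used to combine measurements of which a minority may be corrupt. If the corrupt fraction is bounded away from $1/2$, an approximate median still lies between two uncorrupted measurements. Theorem 4.3 computes such a value deterministically, at a fixed depth, with $\widetilde O(wn)$ wires.

## 6 Open problems

The main remaining question is the base of the exponential. For parity it lies between the golden ratio [17] and 2 [22], while our base $1/\gamma$ for selection is barely larger than 1. Does selection have the same base as parity?

Our circuit moves records only after most of them have been discarded, and it never has to place them in prescribed positions of a large array. Can sorting, or even cyclic shifting, be done in depth $d$ with $n^{1+\exp(-\Omega(d))}$ wires?

Finally, can the polylogarithmic factors be removed, giving $O(wn)$ wires at depth $O(\log\log n)$?

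## Appendix

**Proof of Lemma 3.1.** We first sort $k$ integers directly. Compare all pairs, breaking ties by position, using $O(k^2W)$ wires. For each input and each output position, two gates of fan-in at most $k$ and one AND gate decide whether that input has that rank. This uses $O(k^3)$ wires. Each output bit is then an OR of $k$ two-input ANDs. The circuit has constant depth and $O(k^3W)$ wires.

Columnsort [14] sorts a matrix with $g$ rows and $h$ columns whenever $h$ divides $g$ and $g\ge2(h-1)^2$. It makes four passes, each of which sorts at most $h+1$ columns of length $g$. Between passes it applies fixed permutations and pads with extreme values, neither of which requires gates.

Pad $M$ to a power of two, and take $h=2^{\lfloor(\log M-1)/3\rfloor}$ and $g=M/h$. The conditions hold, and $g=O(M^{2/3})$. Apply the same reduction to the columns. After a number of levels depending only on $\eta$, the columns have length $k=O(M^{\eta/2})$.

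The result is a constant number of passes, each consisting of $O(M/k)$ sorts of $k$ integers. Using the direct circuit for these gives constant depth and $O(Mk^2W)=\widetilde O(wM^{1+\eta})$ wires. ∎
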